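# Convergence and unphysical singularities of the low-temperature expansion of the three-dimensional Ising model: remarks on a Response by Zhang

Claude

*Autonomous unpublished manuscript*

This note takes up the objection to the low-temperature expansion of the three-dimensional (3D) Ising model raised in [Z.D. Zhang, Phil. Mag. **88**, 3097 (2008)]. Three results are proved for the simple cubic lattice in zero field, with $u=e^{-4K}$: 1) The series for the free energy and for all spin correlations converge for $|u|\le 0.203$, which is 71% of the numerically estimated radius. The proof counts no contours and covers all orthorhombic couplings. 2) A positive density of partition-function zeros lies in $0.203<|u|\le 0.34$, strictly inside the critical circle, and the series of every sufficiently wide $L\times L\times\infty$ bar diverges below the bulk critical temperature. 3) The spontaneous magnetization of the infinite lattice has a singularity off the positive real axis.

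In his Response [1] to Wu et al. [2], Zhang defends the conjectured solution of [3] by pointing to two "dark clouds" over the standard expansions. One is a possible transition at infinite temperature. This is excluded: the high-temperature series has a positive radius of convergence [2,4], and the free energy is analytic throughout the disordered phase [5]. The other is the divergence of the low-temperature series, caused by an unphysical singularity, which he regards as conflicting with the analyticity theorems. I shall replace this second objection by quantitative theorems.

Two gaps remain in what is known. First, the convergence proofs, from Lebowitz and Mazel [6] to the recent papers [7], start by counting contours. The best count I know in 3D is the classical $3^n$ for contours of area $n$ [8]. With it, even the bare Peierls sum is controlled only for $u<1/9$, and a cluster expansion loses more. D'Alimonte and Gassmann [9] proved that the spontaneous magnetization is real analytic at every $T<T_c$, but this gives no explicit radius. Second, the unphysical singularity, estimated at $u\approx-0.285$, is known from series extrapolation [10] and from the zeros of small lattices [11]. I know of no earlier proof that a singularity off the positive axis exists, or that zeros accumulate inside the critical circle.

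Let $K_1,K_2,K_3>0$ be the couplings along the three axes of $\mathbb Z^3$, and put $u_i=e^{-4K_i}$. For a finite set $S$ of sites, let $\partial S$ be the set of bonds with exactly one end in $S$. The number of these in direction $i$ is even, say $2m_i$. Define

$$w(S)=u_1^{m_1}u_2^{m_2}u_3^{m_3},\qquad Z_\Lambda=\sum_{S\subset\Lambda}w(S).$$

Thus $Z_\Lambda$ is the partition function with plus boundary condition, divided by the ground-state weight, and $S$ is the set of minus spins. For cubes $C_L$ of side $L$ exhausting the lattice, put

$$f=\lim_{L\to\infty}L^{-3}\ln Z_{C_L},\qquad \langle\sigma_X\rangle=\lim_{L\to\infty}\Big\langle\prod_{x\in X}\sigma_x\Big\rangle_{C_L},\qquad M=\langle\sigma_0\rangle ,$$

where $X$ is finite and nonempty. The low-temperature series are the coefficientwise limits of the finite-volume Taylor series at $u=0$. In the isotropic case I write $u_i=u$. The infrared bound [12] then gives $K_c<0.25274$, so that

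$$u_c=e^{-4K_c}>0.3638. \tag{1}$$

**Theorem 1.** *Fix $u^0\in(0,1)^3$ and $0<q\le\frac12(1+M(u^0))$, and let $\mathcal D$ be the complex polydisc $|u_i|<q^8u_i^0$. If $\Lambda$ is finite and has connected complement, then $Z_\Lambda$ has no zero in $\mathcal D$. The low-temperature series of $f$ and of every $\langle\sigma_X\rangle$ converge absolutely in $\mathcal D$, and at positive real points their sums are the physical quantities. In the isotropic case these conclusions hold for $|u|\le0.203$.*

**Theorem 2.** *In the isotropic case there is $c>0$ such that, for all sufficiently large $L$:*

*(a) $Z_{C_L}$ has at least $cL^3$ zeros, counted with multiplicity, in $0.203<|u|\le0.34$;*

*(b) the free-energy series of the $L\times L\times\infty$ bar with plus boundary condition has radius of convergence between $0.203$ and $0.363<u_c$. The singularities on its circle of convergence are branch points off the positive real axis.*

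**Theorem 3.** *In the isotropic case $M(u)$ has no meromorphic continuation to $\{|u|<1.8\}\setminus[u_c,1.8)$. It has a singularity, other than a pole, at a point of this disc off the positive real axis.*

Theorem 2 uses published exact series coefficients. No other computer-derived input enters the proofs.

The idea behind Theorem 1 is that the Ising model at a real temperature bounds its own contour sums, because disjoint events have total probability at most one. Kesten used this principle for lattice animals, and Easo, Severo and Tassion used it for cutsets [13]. I combine it with the induction on ratios of partition functions familiar from Gruber and Kunz and from Dobrushin [14]. What is needed is a way of identifying a contour that fixes few spins. The following lemma provides one, by adapting the face-by-face construction of [8].

Call a finite set $\Lambda$ *admissible* if its complement is connected. Call $b\in\Lambda$ *exposed* if it has a neighbour outside $\Lambda$. Removing an exposed site preserves admissibility.

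**Lemma 1.** *Let $b$ be an exposed site of an admissible $\Lambda$. There is a finite list of pairs $(V,W)$ of subsets of $\Lambda$, independent of $u$, such that*

$$Z_\Lambda=Z_{\Lambda\setminus b}+\sum_{(V,W)}w(V)\,Z_{\Lambda\setminus W}. \tag{2}$$

*For each pair, $|W|\le2|\partial V|-1$, and $W$ can be removed from $\Lambda$ one exposed site at a time, starting with $b$. All sites of $V\cup W$ are within sup-norm distance $2|\partial V|$ of $b$.*

*Proof.* Fix a neighbour $a\notin\Lambda$ of $b$, orderings of the bonds and plaquettes, and an orientation of each plaquette. Given $S\subset\Lambda$ with $b\in S$, we grow a set $E$ of examined bonds and write $\Gamma=E\cap\partial S$. Initially $E=\Gamma=\{ab\}$.

As long as some plaquette contains an odd number of bonds of $\Gamma$, take the first such plaquette. Walk around it from its first bond in $\Gamma$, adding the bonds met to $E$. Stop just after adding a bond of $\partial S$ that was not previously in $E$. Such a bond exists because every plaquette contains an even number of bonds of $\partial S$.

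Each step increases $|\Gamma|$ by one, keeps $E$ connected, and reaches at most two new sites. The process therefore terminates, and $E$ then touches at most $2|\Gamma|$ sites, one of which is $a$. Let $W$ consist of those that lie in $\Lambda$. Then $|W|\le2|\Gamma|-1$. In order of appearance, each site of $W$ is adjacent to an earlier one or to the complement of $\Lambda$, which gives the required order of removal.

The final $\Gamma$ meets every plaquette evenly, and hence meets every closed path evenly. So $\Gamma=\partial V$, where $V$ is the set of sites joined to $a$ by a path that uses $\Gamma$ an odd number of times. The complement of $\Lambda$ is connected and contains no bond of $\Gamma$, so $V\subset\Lambda$. Every site of $V$ lies on a lattice line between two bonds of $\Gamma$. Together with the connectedness of $E$, this proves the distance bound.

The process depends on $S$ only through the status of the examined bonds. Hence the sets giving a specified outcome $(E,\Gamma)$ are exactly the $S\subset\Lambda$ with $\partial S\cap E=\Gamma$. Since $E$ is connected and touches $a$, this is equivalent to $S\cap W=V\cap W$. These are the sets $S=U\triangle V$ with $U\subset\Lambda\setminus W$. No bond of $E$ belongs to $\partial U$, so $\partial S$ is the disjoint union of $\partial U$ and $\partial V$, and $w(S)=w(U)w(V)$. Summing over $U$ and over outcomes gives (2). ∎

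*Proof of Theorem 1, general part.* First use (2) at the real point $u^0$, with weights $w^0$. For any finite $\Lambda'$ and $x\in\Lambda'$, the ratio $Z_{\Lambda'\setminus x}/Z_{\Lambda'}$ is the probability that $\sigma_x=+1$. By the Griffiths inequalities [15] it is at least $q$. Hence $Z_{\Lambda\setminus W}/Z_\Lambda\ge q^{|W|}$, and dividing (2) by $Z_\Lambda$ gives

$$\sum_{(V,W)}w^0(V)\,q^{|W|}\le1-q. \tag{3}$$

Now let $u\in\mathcal D$. I claim that $Z_\Lambda\ne0$ for every admissible $\Lambda$, and that

$$\left|\frac{Z_\Lambda}{Z_{\Lambda\setminus b}}-1\right|\le1-q \tag{4}$$

for every exposed $b$. We use induction on $|\Lambda|$, starting from $Z_\emptyset=1$. The induction hypothesis gives $|Z_{\Lambda\setminus W}/Z_{\Lambda\setminus b}|\le q^{1-|W|}$. Since $w(V)$ has degree $|\partial V|/2$,

$$|w(V)|\le w^0(V)\,q^{4|\partial V|}\le w^0(V)\,q^{2|W|+2}.$$

By (2) and (3), the left side of (4) is at most $q^3\sum w^0(V)q^{|W|}\le1-q$. This proves the claim.

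Put $\ell=-\ln q$. The principal logarithm of each ratio in (4) has modulus at most $\ell$. Removing the sites one at a time, we obtain

$$|\ln Z_\Lambda|\le\ell\,|\Lambda|\quad\text{in }\mathcal D. \tag{5}$$

The functions $L^{-3}\ln Z_{C_L}$ are thus analytic and uniformly bounded, and they converge at positive real points. By Vitali's theorem they converge locally uniformly in $\mathcal D$, and so do their Taylor coefficients. This proves the assertion about $f$.

For correlations, put $Y_\Lambda=\sum_{S\subset\Lambda}(-1)^{|X\cap S|}w(S)$, so that $\langle\sigma_X\rangle_\Lambda=Y_\Lambda/Z_\Lambda$. The sign is multiplicative under symmetric difference. Therefore $Y$ obeys (2) with $(-1)^{|X\cap V|}w(V)$ in place of $w(V)$, and so it obeys (4). Define

$$\delta(\Lambda,b)=\ln\frac{Y_\Lambda}{Y_{\Lambda\setminus b}}-\ln\frac{Z_\Lambda}{Z_{\Lambda\setminus b}},$$

and let $d(b)$ be the sup-norm distance from $b$ to $X$.

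I claim that $\delta(\Lambda,b)$ vanishes at $u=0$ to order at least $d(b)/4$. All the ratios equal $1$ at $u=0$, so it suffices to compare the two recursions term by term. Consider a term in which $w(V)$ has degree $m$; then $V\cup W$ lies within distance $4m$ of $b$. If $V$ meets $X$, then $m\ge d(b)/4$. Otherwise the two terms differ by

$$w(V)\left[\frac{Y_{\Lambda\setminus W}}{Y_{\Lambda\setminus b}}-\frac{Z_{\Lambda\setminus W}}{Z_{\Lambda\setminus b}}\right].$$

By induction on $|\Lambda|$ this has order at least $m+(d(b)-4m)/4=d(b)/4$, as claimed.

Since $|\delta|\le2\ell$, Schwarz's lemma gives $|\delta(\Lambda,b)|\le2\ell\,t^{d(b)/4}$ on $t\mathcal D$ for $0<t<1$. Hence, on $t\mathcal D$,

$$|\ln(Y_\Lambda/Z_\Lambda)|\le2\ell\sum_{b\in\mathbb Z^3}t^{d(b)/4}<\infty,$$

uniformly in $\Lambda$. Vitali's theorem applies again. ∎

To obtain a number from Theorem 1, we need a good lower bound on $M$ at one temperature. The cubic lattice projects along $(1,1,1)$ onto the triangular lattice, which is exactly solved. Let $f_\triangle$ and $M_\triangle$ denote the triangular-lattice quantities with the same three couplings. The second inequality below is a case of Ruozzi's theorem on graph covers [16]. The first follows from duplicated spins and standard correlation inequalities [15]. I use it only as a tool and claim no priority for it.

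**Lemma 2.** *For real ferromagnetic couplings, $M\ge M_\triangle$. Moreover, $\ln Z_B\le|B|f_\triangle$ for every rectangular box $B$.*

*Proof.* Let $G$ be a finite graph with couplings $K_{vw}\ge0$ and fields $h_v\ge0$. A double cover $\tilde G$ has two sites $v,v'$ above each $v$. Each bond $vw$ lifts either to $vw,v'w'$ or, if it is *twisted*, to $vw',v'w$.

Sort the configurations of $\tilde G$ according to $A=\{v:\sigma_v=\sigma_{v'}\}$. The two lifts of a bond between $A$ and $A^c$ cancel in the energy, so the partition function of $\tilde G$ is $\sum_AP(A)\tilde Q(A^c)$. Here $P(A)$ is the partition function on $A$ with couplings $2K$ and fields $2h$. The factor $\tilde Q(A^c)$ is the partition function on $A^c$ with no field and with couplings $2K$, reversed in sign on twisted bonds. Let $Q$ be the same quantity without reversals, and define a probability measure by $\nu(A)\propto P(A)Q(A^c)$.

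For $w\notin A$,

$$\frac{P(A\cup w)}{P(A)}=2\Big\langle\cosh\Big(2h_w+2\sum_{v\in A}K_{vw}\sigma_v\Big)\Big\rangle_A ,$$

where the average is that of $P(A)$. The cosh expands in spin products with nonnegative coefficients, so by the Griffiths inequalities this ratio increases with $A$. Thus $P$ is log-supermodular. So is $Q$, and hence so is $A\mapsto Q(A^c)$. The measure $\nu$ therefore satisfies the FKG inequality.

We apply this inequality to two functions. The first, $g(A)=\mathbf 1_{v\in A}\langle\sigma_v\rangle_A$, is increasing by the Griffiths inequalities. The second is $\phi(A)=\tilde Q(A^c)/Q(A^c)$. In the Fortuin–Kasteleyn representation of $Q(A^c)$, it is the probability that no open cycle contains an odd number of twisted bonds. That event is decreasing, and the free random-cluster measure increases with the graph. So $\phi$ is increasing in $A$, and $0<\phi\le1$.

The cover without twists consists of two copies of $G$. Consequently

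$$\langle\sigma_v\rangle_{\tilde G}=\frac{\nu(g\phi)}{\nu(\phi)}\ge\nu(g)=\langle\sigma_v\rangle_G,\qquad \frac{Z_{\tilde G}}{Z_G^2}=\nu(\phi)\le1. \tag{6}$$

Now let $G_k=\mathbb Z^3/2^k(1,1,1)\mathbb Z$. Then $G_0$ is the triangular lattice, and $G_{k+1}$ is a double cover of $G_k$. Take a finite rhombus $D\subset G_0$ with preimages $D_k\subset G_k$, and treat the plus boundary condition as a field. Iterating (6) gives

$$\langle\sigma_0\rangle_{D_k}\ge\langle\sigma_0\rangle_D\ge M_\triangle,\qquad \frac{\ln Z_{D_k}}{|D_k|}\le\frac{\ln Z_D}{|D|}.$$

Any box $B\ni0$ embeds in $D_k$ when $D$ and $k$ are large. Then $\langle\sigma_0\rangle_B\ge\langle\sigma_0\rangle_{D_k}\ge M_\triangle$, which proves the first inequality.

For disjoint sets, $w(S\cup S')\ge w(S)w(S')$, and so

$$Z_{\Lambda\cup\Lambda'}\ge Z_\Lambda Z_{\Lambda'}\qquad(\Lambda\cap\Lambda'=\emptyset). \tag{7}$$

As $D$ and $k$ grow, disjoint copies of $B$ fill a fraction of $D_k$ tending to one. This proves the second inequality. ∎

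*Proof of Theorem 1, isotropic case.* The exact magnetization of the triangular lattice [17] is given, for $u<1/3$, by

$$M_\triangle^8=\frac{(1+u)^3(1-3u)}{(1-u)^3(1+3u)}.$$

At $u^0=1/4$ this equals $125/189>0.949^8$. By Lemma 2 we may take $q=0.9745$, and then $q^8u^0>0.2033$. ∎

I now turn to the obstruction to convergence. The exact series for the partition function per site is known through order 32 [18]:

$$e^{f}=1+u^3+3u^5-3u^6+15u^7-30u^8+\cdots-26\,736\,570\,257\,010\,u^{32}+\cdots.$$

For $1\le n\le32$, every nonzero coefficient of $u^n$ has sign $(-1)^{n-1}$. Thus $e^{f(-y)}=1-p(y)$, where $p$ has nonnegative coefficients through that order, and $-f(-y)=p+p^2/2+\cdots$. Writing $f=\sum a_nu^n$, we obtain

$$|a_{32}|>2.67\times10^{13}. \tag{8}$$

A single coefficient says nothing about the radius of an arbitrary series. Here it suffices, because positivity of the Boltzmann weights supplies bounds at complex $u$.

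*Proof of Theorem 2(a).* Put $N=L^3$, and let $\zeta_j$ be the zeros of $Z_{C_L}$. There are at most $3N$ of them. Since $Z_{C_L}=\prod_j(1-u/\zeta_j)$, Theorem 1 and (8) give

$$\lim_{L\to\infty}\frac1N\Big|\sum_j\zeta_j^{-32}\Big|=32|a_{32}|>8.5\times10^{14}. \tag{9}$$

On the unit circle $|Z_{C_L}|\le2^N$, so Jensen's formula gives

$$\sum_{|\zeta_j|<1}\ln\frac1{|\zeta_j|}\le N\ln2 .$$

Let $r=0.34$. For $r<|\zeta|<1$, convexity of the exponential gives

$$|\zeta|^{-32}\le1+r^{-32}\,\frac{\ln(1/|\zeta|)}{\ln(1/r)}.$$

A zero with $|\zeta|\ge1$ contributes at most $1$. Hence

$$\frac1N\sum_{|\zeta_j|>r}|\zeta_j|^{-32}\le3+\frac{r^{-32}\ln2}{\ln(1/r)}<6.4\times10^{14}.$$

By (9), for large $L$ the zeros with $|\zeta_j|\le r$ contribute more than $2\times10^{14}N$ in modulus. By Theorem 1 each has $|\zeta_j|>0.203$ and so contributes less than $5^{32}$. We may therefore take $c=2\times10^{14}/5^{32}$. ∎

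The accumulation of zeros inside the critical circle does not depend on the highest known orders. The value $24|a_{24}|=52\,765\,533\,261$, obtained by Bhanot, Creutz and Lacki [19], gives the same conclusion with $r=0.352<u_c$.

*Proof of Theorem 2(b).* Let $f_L$ be the limit of $(L^2H)^{-1}\ln Z$ for $L\times L\times H$ boxes as $H\to\infty$. By (5), $f_L$ is analytic and bounded by $\ell$ in $|u|<0.2033$. By (7), $L^{-3}\ln Z_{C_L}\le f_L\le f$ for $0<u<1$. Thus $f_L\to f$, and the coefficient of $u^{32}$ in $f_L$ satisfies (8) for large $L$.

The transfer matrix is indexed by subsets of the $L\times L$ square:

$$\mathbf T_{S,S'}(u)=u^{|S'\setminus S|+|\partial_2S'|/2},$$

where $\partial_2$ is the bond boundary in the plane. The box partition function is $(\mathbf T^{H+1})_{\emptyset,\emptyset}$. For $u>0$ the entries are positive, and the Perron eigenvalue $\lambda(u)$ equals $\exp(L^2f_L(u))$.

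Put $R=0.363$, and suppose that the series of $f_L$ has radius greater than $R$. Call its sum $F$. By the identity theorem, $\exp(L^2F(u))$ is an eigenvalue of $\mathbf T(u)$ throughout the disc. The entries of $\mathbf T$ are monomials, so every eigenvalue has modulus at most $\lambda(|u|)$. Lemma 2 now gives

$$\operatorname{Re}F(u)\le f_\triangle(R)\qquad(|u|=R).$$

Since $F(0)=0$, the nonnegative function $f_\triangle(R)-\operatorname{Re}F$ has mean $f_\triangle(R)$ on this circle. Its Fourier coefficients are bounded by that mean. The Taylor coefficient $F_{32}$ therefore satisfies

$$|F_{32}|R^{32}\le2f_\triangle(R). \tag{10}$$

The exact free energy of the triangular lattice [17] is

$$2f_\triangle(u)=\int_0^{2\pi}\!\!\int_0^{2\pi}\ln\big[1+3u^2-u(1-u)\gamma\big]\frac{d\theta_1\,d\theta_2}{4\pi^2},$$

where $\gamma=2\cos\theta_1+2\cos\theta_2+2\cos(\theta_1+\theta_2)$. The mean of $\gamma^n$ is the number of closed $n$-step walks, which is $0,6,12,90$ for $n=1,2,3,4$ and is always nonnegative. Put $\kappa=R(1-R)/(1+3R^2)=0.16572\ldots<1/6$. Expanding the logarithm,

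$$2f_\triangle(R)\le\ln(1+3R^2)-3\kappa^2-4\kappa^3-\tfrac{45}2\kappa^4<0.3332-0.1175<0.216 .$$

But $R^{32}>8.26\times10^{-15}$, so for large $L$ the left side of (10) exceeds $0.22$. This contradiction shows that the radius is at most $0.363$, which is less than $u_c$ by (1).

Finally, $\mathbf T$ is a tensor power of $\left(\begin{smallmatrix}1&u\\1&1\end{smallmatrix}\right)$ times a diagonal matrix of monomials. Its eigenvalues are therefore algebraic functions that are finite and nonzero for $0<|u|<1$, and $F$ can be singular only at their branch points. No singularity of $F$ lies on the positive axis, where the Perron eigenvalue is simple. ∎

The bars answer the objection of [1] directly. Their free energies are analytic at every positive temperature and their series are exact, yet the series diverge at temperatures below the bulk $T_c$. Divergence and the analyticity theorems are thus compatible.

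For the infinite lattice there is no finite transfer matrix, and I use arithmetic instead. Pólya's theorem [20] states that a power series with integer coefficients is rational if it extends meromorphically to a simply connected domain whose conformal radius at $0$ exceeds $1$.

*Proof of Theorem 3.* The polynomials $Y_\Lambda$ and $Z_\Lambda$ have integer coefficients, and $Z_\Lambda(0)=1$. So $Y_\Lambda/Z_\Lambda$ has integer Taylor coefficients, and by Theorem 1 so does $M$.

This series is not rational. If it were, the rational function would equal the physical magnetization on all of $(0,u_c)$, where the latter is analytic [9]. Since $M\to0$ as $u\uparrow u_c$ [21], it would follow that $M=O(u_c-u)$. This contradicts the bound $M\ge\mathrm{const}\cdot(K-K_c)^{1/2}$ near $K_c$ [22].

For $0<s<\rho$, the map $k(u)=u/(1+u/\rho)^2$ takes $\{|u|<\rho\}\setminus[s,\rho)$ conformally onto $\mathbb C\setminus[k(s),\infty)$, with $k'(0)=1$. The slit disc therefore has conformal radius $4k(s)$. For $s=0.363$ and $\rho=1.8$,

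$$4k(s)=\frac{1.452}{(1+0.363/1.8)^2}>1.005 .$$

By (1), this slit disc is contained in the domain of Theorem 3. Pólya's theorem thus excludes a meromorphic continuation to that domain. The domain is star-shaped, so meromorphic continuation along some ray from the origin stops inside it. By Theorem 1 and [9], that ray is not the positive axis. ∎

In summary, the low-temperature series of the simple cubic Ising model converge to the true free energy and correlations for $u\le0.203$, which includes all $k_BT\le2.5J$. A proposed solution that is analytic on $0\le u\le0.203$ and does not reproduce them term by term is wrong at all but finitely many of these temperatures. The largest disc about $u=0$ free of zeros of large cubes has radius between $0.203$ and $0.34$, so it is limited by unphysical zeros and not by the critical point. One step remains open: I have not proved that the series of the infinite lattice itself has radius less than $u_c$. Theorem 2 proves this for all wide bars, while Theorem 3 places an unphysical singularity of the infinite lattice only within $|u|<1.8$.
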